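\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Small gaps in integer sets with multiplicative restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNew asked whether one can find a sequence of pairwise coprime integers whose gaps are smaller than the best known bound for gaps between primes. We answer this by constructing such a sequence with gaps $O(x^{9/20})$, which is below even the bound for primes that follows from the Riemann hypothesis. We also improve the known bounds in two neighbouring problems. There is a primitive sequence with gaps at most $(\log x)^{1+o(1)}$, where the previous bound was $\exp((\log x)^{1/2+o(1)})$. There is a multiplicative Sidon subset of $[n]$ with gaps at most $n^{5/18+o(1)}$, where the previous exponent was $10/33$.
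\end{abstract}

\maketitle

\section{Introduction}

An increasing sequence of positive integers $v_1,v_2,\dots$ has \emph{gaps} $O(f(x))$ if $v_{i+1}-v_i=O(f(v_i))$. Bounding the gaps of the sequence $p_1,p_2,\dots$ of primes is a classical problem. Baker, Harman and Pintz \cite{BHP} proved the bound $O(x^{0.525})$, and a preprint of Li \cite{Li} lowers the exponent to $0.52$. Cram\'er \cite{Cr} showed that the Riemann hypothesis gives $O(x^{1/2}\log x)$, and he conjectured the bound $O(\log^2x)$. One can ask how much better one can do with sets that keep only one multiplicative feature of the primes. We consider three such features.

Parts of our approach have parallels in work of Lid\'on, Mart\'inez, Morris and Ortega \cite{LMMO} on monochromatic products in random sets. They build colourings in two ways. The first is a greedy procedure, whose failure would force a configuration that is ruled out by counting with the divisor bound. The second, also used by Mattos, Mergoni Cecchelli and Parczyk \cite{MMP}, colours an integer according to its position on a logarithmic scale. Here the task is to select an integer from every short interval. The greedy form of the argument in Section \ref{sec:one} follows the first device, and the construction in Section \ref{sec:prim} resembles the second.

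\subsection{Pairwise coprime sequences}
McNew \cite[Section 5]{McN} asked whether there is provably a sequence of pairwise coprime integers with gaps smaller than the best known upper bound for gaps between primes. Our main theorem shows that there is.

\begin{theorem}\label{thm:main}
There is a sequence of pairwise coprime integers with gaps $O(x^{9/20})$. Moreover, each of its terms has at most four prime factors, and it contains all but $O(x^{9/10})$ of the primes up to $x$.
\end{theorem}

This follows from a general link between the problem and the total length of the long gaps between primes. Write $g_n=p_{n+1}-p_n$ and
\[
E_\theta(x)=\sum_{p_n\le x,\ g_n\ge p_n^\theta}g_n .
\]

\begin{theorem}\label{thm:transfer}
Let $0<\theta<1$.
\begin{enumerate}
\item[(0)] If some pairwise coprime sequence has gaps $O(x^\theta)$, then $E_\eta(x)=O(x^{\theta+1/2})$ for every $\eta\in(\theta,1)$.
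\item[(1)] If $E_\theta(x)=O(x^\lambda)$ for some $\lambda<3\theta/2$, then some pairwise coprime sequence has gaps $O(x^\theta)$.
\end{enumerate}
\end{theorem}

Heath-Brown \cite{HB} proved that $E_{1/2}(x)\ll_\eps x^{3/5+\eps}$. The (1)-statement then gives gaps $O(x^{1/2})$, which already answers McNew's question. For Theorem \ref{thm:main} we use instead a theorem from a preprint of J\"arviniemi \cite{Ja}. It states that the gaps $g_n\ge x^{0.45}$ with $p_n\in[x,2x]$ have total length $O_\eps(x^{0.63+\eps})$. Summing over dyadic ranges gives
\begin{equation}\label{eq:Ja}
E_{0.45}(x)\ll x^{0.64}.
\end{equation}

\subsection{Primitive sequences}
A set of integers is \emph{primitive} if none of its elements divides another. Erd\H os \cite{Er35} proved that $\sum1/(a\log a)$ converges over any primitive set of integers $a\ge2$, so the gaps cannot be $O(\log\log x)$. Ahlswede, Khachatrian and S\'ark\"ozy \cite{AKS} and Martin and Pomerance \cite{MP} found primitive sets whose \emph{average} gap is only slightly larger than this. For the largest gap, the best bound we know of is $\exp(\sqrt{(2+o(1))\log x\log\log x})$, which McNew \cite{McN} obtained with a random construction. Colouring by scale gives an explicit sequence whose gaps are smaller than those conjectured for the primes.

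\begin{theorem}\label{thm:prim}
For some constant $C$, there is a primitive sequence with gaps
\[
O\Big(\log x\cdot\exp\big(C\sqrt{\log\log x\,\log\log\log x}\big)\Big).
\]
\end{theorem}

\subsection{Multiplicative Sidon sets}
A set is \emph{multiplicative Sidon} if its only solutions to $ab=cd$ have $\{a,b\}=\{c,d\}$. Let $G(n)$ be the least $L$ such that some multiplicative Sidon subset of $[n]$ meets every run of $L$ consecutive integers in $[n]$. S\'ark\"ozy \cite{Sa} asked for estimates on this quantity. Van Doorn, Monticone and Tang \cite{vDMT} obtained the exponent $0.47$ by matching intervals to large primes. Van Doorn and Tang \cite{vDT} then proved $G(n)\le n^{10/33+o(1)}$, the best bound we know of. We lower the exponent from $0.303\ldots$ to $0.277\ldots$.

\begin{theorem}\label{thm:sidon}
We have $G(n)\le n^{5/18+o(1)}$.
\end{theorem}

Theorem \ref{thm:main} settles the question it addresses. Theorems \ref{thm:prim} and \ref{thm:sidon} are upper bounds, and we do not determine the true order of growth in any of the three problems.

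\subsection*{Organisation}
The (1)-statement of Theorem \ref{thm:transfer}, and with it Theorem \ref{thm:main}, is proved in Section \ref{sec:one}, and the (0)-statement in Section \ref{sec:zero}. Section \ref{sec:prim} treats primitive sequences and Section \ref{sec:sidon} treats Sidon sets. Section \ref{sec:end} discusses what remains open.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$ and count prime factors with multiplicity. The largest number of divisors of an integer in $[n]$ is $\Delta(n)$, and the divisor bound states that $\Delta(n)=n^{o(1)}$. Both $f\ll g$ and $f=O(g)$ mean that $|f|\le Cg$ for a constant $C$. Logarithms without a subscript are natural.

\section{The (1)-statement for pairwise coprime sequences}\label{sec:one}

Fix $\theta$ and $\lambda$ as in the (1)-statement, where we may assume $\lambda>\theta$. Put $\beta=\lambda-\theta$, choose any $\alpha$ with $\beta<\alpha<\theta/2$, and let $k=\lfloor1/\alpha\rfloor$. We prove the following more detailed result.

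\begin{theorem}\label{thm:precise}
There is a pairwise coprime sequence with gaps $O(x^\theta)$ whose terms have at most $k$ prime factors and which omits $O(x^{\beta/\alpha})$ primes up to $x$.
\end{theorem}

By \eqref{eq:Ja} we can take $\theta=0.45$, $\lambda=0.64$ and $\alpha=0.22$. Then $k=4$ and $\beta/\alpha=19/22<9/10$, so Theorem \ref{thm:main} follows.

Let $x_1$ be a large integer and define
\[
\ell_j=\lceil2(k+1)x_j^\theta\rceil,\qquad x_{j+1}=x_j+\ell_j,\qquad I_j=(x_j,x_{j+1}].
\]
As $x_1$ is large, $\ell_j\le x_j$ for all $j$. We call the intervals $I_j$ \emph{blocks}. A block is \emph{rich} if it contains at least $k+1$ primes, and \emph{poor} otherwise. Let $B(x)$ be the number of poor blocks $I_j$ with $x_j\le x$. A \emph{candidate} in $I_j$ is an integer of $I_j$ with no prime factor up to $x_j^\alpha$. Since $x_j^{(k+1)\alpha}>2x_j$, a candidate has at most $k$ prime factors.

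We would like to take the primes and add one candidate from each poor block. The prime factors of these candidates must then be removed, and this could empty a rich block. The following algorithm prevents this by reserving a prime in a rich block as soon as that block is first touched.

\begin{algorithm}[H]
\caption{Selecting integers from the poor blocks}\label{alg}
\begin{algorithmic}[1]
\State $V\gets\varnothing$, $U\gets\varnothing$, $R\gets\varnothing$ \Comment{selected integers, used primes, reserved primes}
\For{each poor block $I_j$, in increasing order}
\If{some candidate $m\in I_j$ has no prime factor in $U\cup R$}
\State add one such $m$ to $V$, and add its prime factors to $U$
\For{each rich block $I$ that meets $U$ but not $R$}
\State add one prime of $I\setminus U$ to $R$
\EndFor
\Else
\State stop and report failure
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Line 6 can always be carried out. A block treated there did not meet $U$ before the current round, since otherwise it would already meet $R$. So at most $k$ of its primes lie in $U$, and it has at least $k+1$. This also shows that each round adds at most $k$ primes to each of $U$ and $R$. The sets $U$ and $R$ stay disjoint throughout.

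\begin{observation}\label{obs}
Suppose that Algorithm \ref{alg} never fails, and let $V$ and $U$ be the limiting sets. Then $V^*=V\cup\{p\text{ prime}:p\notin U\}$ is pairwise coprime and meets every block.
\end{observation}
\begin{proof}
By line 3, no two elements of $V$ share a prime factor, and all their prime factors lie in $U$. Hence $V^*$ is pairwise coprime. Every poor block meets $V$. A rich block either avoids $U$ or contains a reserved prime, and in both cases it contains a prime outside $U$.
\end{proof}

A failure of the algorithm has a simple witness.

\begin{definition}
A set $F$ of primes is an \emph{obstruction} for $I_j$ if every candidate in $I_j$ has a prime factor in $F$.
\end{definition}

\begin{lemma}\label{lem:fail}
If Algorithm \ref{alg} fails at $I_j$, then $I_j$ has an obstruction of size at most $2kB(x_j)$.
\end{lemma}
\begin{proof}
Take $F=U\cup R$ at the moment of failure. Fewer than $B(x_j)$ rounds have been completed, and each added at most $2k$ primes to this set.
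\end{proof}

\subsection{No obstruction is small enough}
It remains to compare the two quantities in Lemma \ref{lem:fail}.

\begin{proposition}\label{prop:obs}
There are constants $C,c>0$, independent of $x_1$, such that the following hold when $x_1$ is large.
\begin{enumerate}
\item[(i)] $B(x)\le Cx^\beta$ for all $x\ge1$.
\item[(ii)] Every obstruction for $I_j$ has at least $cx_j^\alpha/\log x_j$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:precise} assuming Proposition \ref{prop:obs}]
As $\beta<\alpha$, we can choose $x_1$ so that $2kCx^\beta<cx^\alpha/\log x$ for all $x\ge x_1$. By Lemma \ref{lem:fail} the algorithm never fails. Let $V^*$ be the set from Observation \ref{obs}. If $v\in V^*\cap I_j$, then the next element of $V^*$ is at most $v+\ell_j+\ell_{j+1}=v+O(v^\theta)$. Every element of $V^*$ is a prime or a candidate, so it has at most $k$ prime factors. Finally, a prime $p\le x$ missing from $V^*$ divides the integer selected from some poor block $I_j$, and then $x_j^\alpha<x$. There are at most $kB(x^{1/\alpha})=O(x^{\beta/\alpha})$ such primes.
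\end{proof}

For part (ii) we need the lower bound in the linear sieve, in the following standard form (see \cite[Theorem 8.4]{HR}). McNew \cite{McN} uses the same tool to find coprime integers within a single interval.

\begin{lemma}\label{lem:sieve}
For every $\gamma\in(0,1/2)$ there are $c_\gamma,\ell_\gamma>0$ such that any $\ell\ge\ell_\gamma$ consecutive integers include at least $c_\gamma\ell/\log\ell$ integers with no prime factor up to $\ell^\gamma$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:obs}]
(i) The primes in a poor block $I_j$ cut it into at most $k+1$ pieces. So it contains an open real interval of length at least $2x_j^\theta$ that is free of primes. This interval lies in some $(p_n,p_{n+1})$ with $p_n\le2x_j$, and therefore $g_n\ge2x_j^\theta\ge p_n^\theta$. The intervals obtained from different blocks are disjoint. Thus the number of poor blocks with $x/2<x_j\le x$ is at most
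\[
\frac{E_\theta(2x)}{2(x/2)^\theta}=O(x^\beta).
\]
As $\beta>0$, summing over dyadic ranges gives (i).

(ii) Apply Lemma \ref{lem:sieve} with $\gamma=\alpha/\theta<1/2$. Since $\ell_j^\gamma\ge x_j^\alpha$ and $\ell_j\le x_j$, the block $I_j$ has at least $c_\gamma\ell_j/\log x_j$ candidates. A prime that divides a candidate exceeds $x_j^\alpha$, so it divides at most $\ell_j/x_j^\alpha+1\le2\ell_j/x_j^\alpha$ integers of $I_j$. This gives (ii) with $c=c_\gamma/2$.
\end{proof}

\section{The (0)-statement for pairwise coprime sequences}\label{sec:zero}

The converse rests on the fact that a pairwise coprime sequence has few composite terms.

\begin{proof}[Proof of Theorem \ref{thm:transfer} (0)]
Suppose that $v_{i+1}-v_i\le Cv_i^\theta$ for all $i$. Let $p_n\le x$ be a large prime with $g_n\ge p_n^\eta$, and let $t_n$ be the number of terms in $(p_n,p_{n+1})$. Since $p_{n+1}\le2p_n$, these terms cut the interval into $t_n+1$ pieces of length at most $C(2p_n)^\theta$. As $\eta>\theta$ and $p_n$ is large, we have $t_n\ge1$, and so $g_n\le2t_nC(2x)^\theta$.

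Each term counted by some $t_n$ is composite and at most $2x$, so it has a prime factor up to $\sqrt{2x}$. These primes are distinct for distinct terms. Hence $\sum t_n\le\sqrt{2x}$, and $E_\eta(x)=O(x^{\theta+1/2})$.
\end{proof}

\section{Primitive sequences}\label{sec:prim}

We call $J_k=(2^k,2^{k+1}]$ the $k$th \emph{scale}. A proper multiple of an element of $J_k$ lies in a later scale. We give each scale its own label, and keep only those integers whose small prime factors spell out the label of their scale. Marking the pieces of a primitive set by small primes is an idea found in \cite{AKS,MP}, where the pieces are indexed by the number of prime factors. Indexing them by scale is what allows us to control every gap.

\begin{definition}
A \emph{labelling} is a sequence of positive integers $(d_k)_{k\ge k_0}$ such that $d_i\nmid d_k$ whenever $i<k$. Let $y_k$ be the largest prime factor of $d_{k_0}\cdots d_k$. The set of the labelling is
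\[
A=\bigcup_{k\ge k_0}\{d_km\in J_k: m\text{ has no prime factor up to }y_k\}.
\]
\end{definition}

\begin{lemma}\label{lem:label}
The set $A$ is primitive. If $y_k$ is large enough, then any $d_ky_k^3$ consecutive integers in $J_k$ include an element of $A$.
\end{lemma}
\begin{proof}
Suppose that $a\in A\cap J_i$ properly divides $d_km\in A\cap J_k$. Then $i<k$ and $d_i\mid d_km$. Every prime factor of $d_i$ is at most $y_k$, so $d_i$ is coprime to $m$. Hence $d_i\mid d_k$, a contradiction.

Among $d_ky_k^3$ consecutive integers, the multiples of $d_k$ are the numbers $d_km$ with $m$ running over $y_k^3$ consecutive integers. By Lemma \ref{lem:sieve} with $\gamma=1/3$, one such $m$ has no prime factor up to $y_k$.
\end{proof}

The choice $d_k=p_k$ already gives gaps $(\log x)^{4+o(1)}$. To reach the exponent $1$ we use labels made of smaller primes.

\begin{proposition}\label{prop:label}
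There is a labelling with $y_k\to\infty$ and $d_ky_k^3\le k\exp\big(O(\sqrt{\log k\log\log k})\big)$.
\end{proposition}
\begin{proof}
For each large integer $r$ put
\[
t=\big\lceil\sqrt{r/\log r}\,\big\rceil,\qquad u=t\lceil2^{r/t}\rceil .
\]
Consider the products of $p_r$ with $t$ distinct primes from $\{p_{r+1},\dots,p_{r+u}\}$. There are $\binom ut\ge(u/t)^t\ge2^r$ of them, and we assign distinct ones as the labels $d_k$ with $2^r\le k<2^{r+1}$. Two labels with the same $r$ have the same number of prime factors, so neither divides the other. A label with parameter $r$ is divisible by $p_r$, which divides no label with a larger parameter. So this is a labelling, and $y_k\ge p_r\to\infty$.

For large $r$ we have $r+u\le3t2^{r/t}$. The estimate $p_m\le2m\log m$ then gives
\[
p_{r+u}\le r^22^{r/t}\le r^22^{\sqrt{r\log r}}.
\]
The last expression increases with $r$, so it also bounds $y_k$ for $k<2^{r+1}$. Moreover, for $2^r\le k<2^{r+1}$,
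\[
d_k\le p_r\big(r^22^{r/t}\big)^t\le r^{2t+2}2^r\le k\exp\big(O(\sqrt{r\log r})\big).
\]
The result follows since $r\le\log_2k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prim}]
Let $A$ be the set of this labelling and put $h_k=d_ky_k^3$. For large $k$ we have $h_k\le|J_k|$. If $a\in A\cap J_k$, then Lemma \ref{lem:label} gives a further element of $A$ among the next $h_k$ integers when these all lie in $J_k$. Otherwise it gives one among the first $h_{k+1}$ integers of $J_{k+1}$. The gap after $a$ is therefore at most $h_k+h_{k+1}$. As $k\le\log_2a$, Proposition \ref{prop:label} completes the proof.
\end{proof}

On each scale $J_k$ with $k<2K$, membership of $A$ depends only on the residue modulo $Q=\prod_{p\le y_{2K}}p^2$, and $\log Q=K^{o(1)}$. For constructions of this kind the exponent $1$ cannot be lowered.

\begin{proposition}\label{prop:barrier}
Let $A$ be primitive and let $Q\le2^{K-1}$. Suppose that for each $k\in[K,2K)$ there is $S_k\subseteq\mathbb Z/Q\mathbb Z$ with $A\cap J_k=\{a\in J_k:a\bmod Q\in S_k\}$. Then $A$ misses at least $K/(\log_2Q+2)-1$ consecutive integers in $[4^K]$.
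\end{proposition}
\begin{proof}
Suppose that a residue lies in $S_k\cap S_{k'}$ with $k'-k\ge\log_2Q+1$, and take $a\in J_k$ with this residue. The interval $(2^{k'}/a,2^{k'+1}/a]$ has length at least $Q$, so it contains some $q\equiv1\pmod Q$. Then $a$ and $aq$ both lie in $A$, which is impossible. So each residue lies in at most $\log_2Q+2$ of the sets $S_k$, and one of these sets has size at most $Q(\log_2Q+2)/K$. As $|J_k|\ge2Q$, the corresponding scale contains the required gap.
\end{proof}

\section{Multiplicative Sidon sets}\label{sec:sidon}

Fix $\theta\in(5/18,1/3)$, let $\delta>0$ be small in terms of $\theta$, and let $n$ be large. Put $h=\lceil n^\theta\rceil$. In this section the \emph{blocks} are the intervals $(bh,(b+1)h]\subseteq[n]$ with $b\ge1$ an integer. It suffices to find a multiplicative Sidon set with one element in each block, since this gives $G(n)\le2h$.

A prime is \emph{large} if it exceeds $\sqrt n$. For a family $\cB$ of blocks, let $N(\cB)$ be the set of large primes that have a multiple in some block of $\cB$. We treat big and small families separately.

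\begin{proposition}\label{prop:big}
If $|\cB|\ge h^2n^{-\delta}$, then $|N(\cB)|>|\cB|$.
\end{proposition}

\begin{proposition}\label{prop:small}
If a family $\cL$ of blocks has $|\cL|\le h^2n^{-\delta}$, then one can select an integer from each block of $\cL$ so as to form a multiplicative Sidon set.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sidon} assuming Propositions \ref{prop:big} and \ref{prop:small}]
Choose a family $\cL$ that maximises $|\cL|-|N(\cL)|$. Comparison with the empty family gives $|N(\cL)|\le|\cL|$, so $|\cL|<h^2n^{-\delta}$ by Proposition \ref{prop:big}. Select integers from the blocks of $\cL$ using Proposition \ref{prop:small}.

By maximality, $|N(\cB)\setminus N(\cL)|\ge|\cB|$ for every family $\cB$ disjoint from $\cL$. Hall's theorem therefore assigns to the blocks $I\notin\cL$ distinct large primes $p_I\notin N(\cL)$, each with a multiple $a_I\in I$. We select these $a_I$. An integer in $[n]$ has at most one large prime factor, so $p_I$ divides no selected integer other than $a_I$. If $a_I$ occurs in a solution of $ab=cd$ among the selected integers, it must thus occur on both sides, and the solution is trivial. Every other solution lies within the blocks of $\cL$, and so is trivial too.
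\end{proof}

\subsection{Small families}
Here we count forbidden configurations with the divisor bound. We claim no novelty for this step, which on its own gives the exponent $1/3$; compare \cite{vDT}. We use the local lemma in the following form \cite[Chapter 19]{MR}. Suppose that each event in a finite collection has probability at most $1/8$, and is mutually independent of all the others apart from some whose probabilities sum to at most $1/4$. Then with positive probability none of the events occurs.

\begin{proof}[Proof of Proposition \ref{prop:small}]
Select an integer from each block of $\cL$ uniformly and independently. Let $S$ be the union of these blocks, so that $|S|\le h^3n^{-\delta}$. A non-trivial solution of $ab=cd$ either has four distinct entries or has the form $a^2=cd$ with $a,c,d$ distinct. For each such set of three or four integers of $S$ in distinct blocks, consider the event that all of them are selected.

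Fix a block $I$. At most $h|S|\Delta(n^2)$ of the sets of size four meet $I$, since we may choose $a\in I$, then $b\in S$, and then a divisor $c$ of $ab$. At most $h\Delta(n^2)$ of the sets of size three have $a\in I$. At most $h\sqrt n$ of them have $c$ or $d$ in $I$, because for given $c$ at most $\sqrt n$ integers $d\le n$ make $cd$ a square. So the events involving $I$ have total probability at most
\[
\frac{|S|\Delta(n^2)}{h^3}+\frac{\Delta(n^2)+\sqrt n}{h^2}=o(1).
\]
Each event involves at most four blocks, so the local lemma applies.
\end{proof}

\subsection{Big families}
We pass to Dirichlet polynomials in the standard way, using three known estimates. Let $P\ge2$ be an integer, let $U\ge2$, and let $\cT\subseteq[0,U]$ be a set of points at mutual distance at least $1$. The Weyl bound \cite[Chapter 5]{Ti} and the discrete fourth moment bound \cite[Chapter 10]{Mo} state that
\begin{equation}\label{eq:zeta}
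\max_{t\in\cT}|\zeta(\tfrac12+it)|\ll_\eps U^{1/6+\eps},\qquad\sum_{t\in\cT}|\zeta(\tfrac12+it)|^4\ll_\eps U^{1+\eps}.
\end{equation}
Guth and Maynard \cite[Theorem 1.1]{GM} proved that if $|b_m|\le1$ and $|\sum_{P\le m\le2P}b_mm^{it}|\ge V$ for all $t\in\cT$, then
\begin{equation}\label{eq:GM}
|\cT|\ll_\eps(PU)^\eps\big(P^2V^{-2}+P^{18/5}V^{-4}+UP^{12/5}V^{-4}\big).
\end{equation}

\begin{lemma}\label{lem:mean}
Let $\cP$ be a set of integers in $(P,2P]$ and let $D(s)=\sum_{m\in\cP}m^{-s}$. Then
\[
\int_{-U}^U|\zeta(\tfrac12+it)D(\tfrac12+it)|^2\,dt\ll_\eps(PU)^\eps\big(PU^{1/3}+P^{4/5}U^{1/2}+P^{1/5}U\big).
\]
\end{lemma}
\begin{proof}
We suppress the argument $\frac12+it$ and write $\lesssim$ for bounds that hold up to a factor $O_\eps((PU)^\eps)$. By symmetry, and by taking the maximum of the integrand on each unit interval, it suffices to bound $\sum_{t\in\cT}|\zeta D|^2$ for sets $\cT$ as above. The points with $|D|\le1$ contribute $\lesssim U$, by \eqref{eq:zeta} and Cauchy--Schwarz. As $|D|\le\sqrt P$, a dyadic decomposition lets us assume that $W<|D|\le2W$ on $\cT$ for some $W\ge1$.

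Apply \eqref{eq:GM} with $V=W\sqrt P$, and with $b_m=(P/m)^{1/2}$ for $m\in\cP$ and $b_m=0$ otherwise. This gives
\[
|\cT|\lesssim PW^{-2}\qquad\text{or}\qquad|\cT|\lesssim(P^{8/5}+UP^{2/5})W^{-4}.
\]
In the first case the Weyl bound gives $\sum_{\cT}|\zeta D|^2\lesssim|\cT|W^2U^{1/3}\lesssim PU^{1/3}$. In the second case
\[
\sum_{\cT}|\zeta D|^2\le4W^2|\cT|^{1/2}\Big(\sum_{\cT}|\zeta|^4\Big)^{1/2}\lesssim\big(P^{4/5}+U^{1/2}P^{1/5}\big)U^{1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:big}]
Suppose that $|N(\cB)|\le|\cB|$. Put $P=\lceil|\cB|\log^2n\rceil$ and $T=n/h$, and note that $\sqrt n<n^{2\theta-\delta}\le P\le n$. Let $\cP$ be the set of primes in $(P,2P]$ that are not in $N(\cB)$, and let $D(s)=\sum_{p\in\cP}p^{-s}$. The prime number theorem gives $|\cP|\ge P/(3\log n)$, and so $D(1)\ge1/(6\log n)$.

Fix a smooth function $f\ge0$ supported in $[0,1/4]$ with $\int f>0$. For real $y>0$ define
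\[
Z(y)=\sum_{p\in\cP}\sum_{m\ge1}f\big(T\log(mp/y)\big).
\]
If $y\le n$, then every non-zero term has $y\le mp\le ye^{1/(4T)}\le y+h/2$. No prime of $\cP$ has a multiple in a block of $\cB$. Hence $Z$ vanishes on the real interval $(bh,bh+h/2]$ for each block $(bh,(b+1)h]\in\cB$. These intervals have total length $|\cB|h/2$.

The Mellin transform of $u\mapsto f(T\log u)$ is the entire function $F(s)=T^{-1}\int f(v)e^{sv/T}\,dv$. We have $F(1)\gg1/T$. Integration by parts gives $|F(\sigma+it)|\ll_jT^{-1}(1+|t|/T)^{-j}$ for $\frac12\le\sigma\le2$ and every $j$. By Mellin inversion, $Z(y)$ is the integral of $\zeta(s)D(s)F(s)y^s/(2\pi i)$ over the line $\Re s=2$. Moving to the line $\Re s=\frac12$, past the pole at $s=1$, gives
\[
Z(y)-D(1)F(1)y=\frac{y^{1/2}}{2\pi}\int_{\mathbb R}(\zeta DF)(\tfrac12+it)\,y^{it}\,dt .
\]
Plancherel's theorem in the variable $\log y$ now yields
\[
\frac{|\cB|h}2\big(D(1)F(1)\big)^2\le\int_0^\infty|Z(y)-D(1)F(1)y|^2\,\frac{dy}{y^2}=\frac1{2\pi}\int_{\mathbb R}|(\zeta DF)(\tfrac12+it)|^2\,dt .
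\]
We bound the right side using the decay of $F$, together with Lemma \ref{lem:mean} for $U=T,2T,4T,\dots$. After cancelling a factor $T^{-2}$ we obtain
\[
|\cB|h\ll_\eps n^\eps\big(PT^{1/3}+P^{4/5}T^{1/2}+P^{1/5}T\big).
\]
Divide by $P$, and recall that $P\ll|\cB|\log^2n$, $P\ge n^{2\theta-\delta}$ and $T\le n^{1-\theta}$. This gives
\[
n^\theta\ll_\eps n^{2\eps+\delta}\big(n^{(1-\theta)/3}+n^{1/2-9\theta/10}+n^{1-13\theta/5}\big).
\]
The three exponents in the bracket are less than $\theta$ when $\theta>1/4$, $\theta>5/19$ and $\theta>5/18$ respectively. For small $\delta$ and $\eps$ and large $n$, this is a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Theorem \ref{thm:transfer} ties pairwise coprime sequences to the primes in both directions. Under the Riemann hypothesis, Selberg \cite{Se} proved that $\sum_{p_n\le x}g_n^2/p_n\ll\log^3x$, and hence $E_\theta(x)\ll x^{1-\theta}\log^3x$. The (1)-statement then gives gaps $O(x^{2/5+\eps})$. By the (0)-statement, any exponent below $1/4$ would improve on this conditional bound for $E_\theta$. It would be interesting to narrow the range between $3\theta/2$ and $\theta+1/2$ in the two statements. The first of these comes from the restriction $\gamma<1/2$ in the linear sieve.

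For primitive sequences, the smallest possible gaps lie between $\log\log x$ and $(\log x)^{1+o(1)}$. We do not know whether $(\log x)^{1-c}$ can be reached for some $c>0$. Proposition \ref{prop:barrier} shows that this cannot be done by prescribing residues to a small modulus on each scale.

For Sidon sets, the Lindel\"of hypothesis and the mean value theorem for Dirichlet polynomials would replace the bound in Lemma \ref{lem:mean} by $(PU)^\eps(P+U)$. The same proof would then give $G(n)\le n^{1/4+o(1)}$. Proving this unconditionally is a natural next step.

\end{document}
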